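\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathbb{A}}
\def\cA{\mathcal{A}}
\def\D{\mathcal{D}}
\def\FF{\mathbb{F}}
\def\G{\mathbb{G}}
\def\M{\mathbb{M}}
\def\N{\mathcal{N}}
\def\P{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\RR{\mathbb{R}}
\def\Z{\mathbb{Z}}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Trop}{Trop}

\begin{document}

\title{Undecidability of tropical realization for matroid fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

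\begin{abstract}
We show that, over an algebraically closed field of positive characteristic, no algorithm decides whether the Bergman fan of a matroid is the underlying set of a tropicalization. More precisely, no algorithm separates the matroids whose fans are realized by unirational varieties, with multiplicity a power of the characteristic, from the matroids that are not algebraic over any field. As a consequence, the smallest multiplicity with which a matroid fan can be realized has no computable bound.
\end{abstract}

\maketitle

\section{Introduction}

A loop free matroid $\M$ on a finite set $E$ determines a fan $\Delta_\M$ in $\RR^E/\RR(1,\ldots,1)$, whose cones are spanned by the indicator vectors of chains of flats \cite{AK}. These matroid fans, or Bergman fans, are the linear spaces of tropical geometry and the local models for smooth tropical varieties. Katz and Payne proved that $\Delta_\M$, with weight one on each maximal cone, is the tropicalization of a subvariety of the torus $T = \G_m^E/\G_m$ over a field $k$ exactly when $\M$ is realizable over $k$ \cite[Corollary~1.5]{KP}. Their argument depends on the weights being one. Here we consider which matroid fans are tropicalizations when the weights are not prescribed.

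Let $k$ be an algebraically closed field, and write $m\Delta_\M$ for the matroid fan with weight $m$ on every maximal cone. Every balanced weight function on $\Delta_\M$ is constant \cite[Theorem~38]{Huh14}, so the two conditions in the following definition are equivalent.

\begin{definition}
The fan $\Delta_\M$ is \emph{set-theoretically realizable} over $k$ if $|\Delta_\M|$ is the underlying set of the tropicalization of a subvariety of $T$, that is, if $m\Delta_\M$ has a tropical realization over $k$ for some positive integer $m$.
\end{definition}

\noindent It had been speculated that every matroid fan has this property. Yu disproved this by showing that if $\Delta_\M$ is set-theoretically realizable over $k$, then $\M$ is \emph{algebraic} over $k$, meaning that it records the algebraic dependences among some elements of a field extension \cite{Yu}. In characteristic zero, algebraic matroids are realizable \cite{Ingleton}. So in that case multiplicities make no difference, and set-theoretic realizability is decided by elimination theory. Our main result is that in positive characteristic there is no effective criterion of any kind.

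\begin{theorem} \label{undecidable}
Suppose $k$ has characteristic $p > 0$. There is no algorithm that decides, given a matroid $\M$, whether $\Delta_\M$ is set-theoretically realizable over $k$.
\end{theorem}

We prove a stronger statement. Let $\cP$ be the class of matroids $\M$ such that $m\Delta_\M$ has a unirational tropical realization over $k$, for some power $m$ of $p$.

\begin{theorem} \label{inseparable}
Suppose $k$ has characteristic $p>0$. Let $\mathcal C$ be a class of matroids that contains $\cP$, such that each member of $\mathcal C$ is algebraic over some field. Then membership in $\mathcal C$ is undecidable.
\end{theorem}

\noindent Theorem~\ref{undecidable} follows from this and Yu's theorem. So does the undecidability of set-theoretic realizability over an unspecified field. In the language of \cite{KP}, each $m\Delta_\M$ has a tropical realization space of finite type over $\Z$, and one cannot decide whether all of these schemes are empty.

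Since realizability of matroids is decidable \cite[Section~6.8]{Oxley}, Theorem~\ref{inseparable} also shows that $\cP$ contains infinitely many matroids that are not realizable over any field. The multiplicities that occur for these matroids are all divisible by $p$; see Corollary~\ref{tame}. They can be forced to be very large.

\begin{corollary} \label{no bound}
Suppose $k$ has positive characteristic. There is no computable function $\mu$ such that every matroid fan that is set-theoretically realizable over $k$ has a realization with multiplicity at most $\mu(\#E)$.
\end{corollary}

The theorem applies equally to the problem of representing homology classes in products of projective lines by irreducible subvarieties, which is surveyed in \cite{Huh26}.

\begin{corollary} \label{classes}
Suppose $k$ has positive characteristic. There is no algorithm that decides, given a matroid $\M$, whether some positive multiple of $\sum_B [(\P^1)^B]$, summed over the bases of $\M$, is the class of an irreducible subvariety of $(\P^1)^E$.
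\end{corollary}

\begin{remark}
The closest earlier result is the theorem of Boege and Yashfe that recognition of algebraic matroids is undecidable \cite{BY}. It is the special case of Theorem~\ref{inseparable} in which $\mathcal C$ consists of all algebraic matroids, or of all those algebraic in characteristic $p$. We do not use their theorem, but our last step follows their strategy: isolate Frobenius in the skew field of additive operators, and use its centralizer to encode Hilbert's Tenth Problem over $\FF_p(t)$. They isolate Frobenius by means of group configurations for $\G_m$ and the affine group. Tropical realizations of matroid fans are much more constrained than algebraic realizations. They are homogeneous, and every basis must be a Noether normalization, which fails already for the pair of functions $x, xy$. We work instead with the homogeneous multiadditive function $(x_1 \cdots x_p)^{1/p}$, and show that additive relations alone force it to be nonlinear.
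\end{remark}

The proof is a chain of reductions. In Section~\ref{normalizations} we construct tropical realizations from homogeneous polynomials that satisfy a dimension condition. In Section~\ref{partial} we show that it suffices to check this condition on the few sets of polynomials that carry information. Sections~\ref{additive} and~\ref{operators} use this freedom to encode additive equations, and then equations among additive operators, in matroid fans. Frobenius is isolated in Section~\ref{frobenius}. The matroids that we construct have unbounded rank, and we do not know whether the problem is decidable in each fixed rank.

\smallskip

\noindent \textbf{Conventions.} Varieties are irreducible, matroids are loop free, and tropicalization uses the trivial valuation and the minimum convention. From Section~\ref{partial} on, $k$ has characteristic $p>0$. When an extension $k_0 \subset \Omega$ of algebraically closed fields is given, $\acl(X)$ is the algebraic closure of $k_0(X)$ in $\Omega$. We often use the following fact without comment: if $B$ is an algebraically closed intermediate field, and $X$ and $X'$ are algebraically independent from each other over $B$, then $\acl(B,X) \cap \acl(B,X') = B$.

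\section{Realizations and Noether normalizations} \label{normalizations}

By a \emph{form} we mean a homogeneous polynomial over $k$ of positive degree. We write $V(L)$ for the common zero locus in affine space of a set of forms $L$, and $\P^E$ for the projective space with homogeneous coordinates $x_e$, for $e \in E$.

\begin{proposition} \label{criterion}
Let $s_e$, for $e \in E$, be nonzero forms of degree $q$ in $r$ variables whose algebraic matroid $\M$ has rank $r$. Suppose $V(s_e : e \in B) = \{0\}$ for every basis $B$. Then the image of the morphism $\P^{r-1} \rightarrow \P^E$ given by these forms meets $T$ in a tropical realization of $m\Delta_\M$, for some $m$ dividing $q^r$.
\end{proposition}

We prove the proposition using two lemmas.

\begin{lemma} \label{integral}
Let $g_1, \ldots, g_j$ be forms whose zero locus has codimension $j$. Then they are algebraically independent. Any form $h$ that is algebraic over $k(g_1, \ldots, g_j)$ has minimal polynomial with coefficients in $k[g_1, \ldots, g_j]$, and vanishes on $V(g_1, \ldots, g_j)$.
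\end{lemma}

\begin{proof}
Extend the given forms to a homogeneous system of parameters $g_1, \ldots, g_r$. These are algebraically independent, and $h$ is integral over $k[g_1, \ldots, g_r]$. The minimal polynomial of $h$ over $k(g_1, \ldots, g_j)$ stays irreducible over the purely transcendental extension $k(g_1, \ldots, g_r)$. So its coefficients lie in
\[
k[g_1, \ldots, g_r] \cap k(g_1, \ldots, g_j) = k[g_1, \ldots, g_j].
\]
In particular, $h$ takes finitely many values on the cone $V(g_1, \ldots, g_j)$, and hence vanishes there.
\end{proof}

\begin{lemma} \label{degree}
Let $\M$ be a matroid of rank $r$, and let $Y^\circ \subset T$ be a subvariety of dimension $r-1$ with $\Trop(Y^\circ) \subset |\Delta_\M|$. Then $Y^\circ$ is a tropical realization of $m\Delta_\M$ for some $m$. For each basis $B$, its closure $Y \subset \P^E$ is disjoint from $\{x_e = 0 : e \in B\}$, and the projection $Y \rightarrow \P^B$ has degree $m$. In particular, $Y$ has degree $m$.
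\end{lemma}

\begin{proof}
The tropical multiplicities, extended by zero, give a nonzero balanced weight function on $\Delta_\M$. This is a constant $m$, by \cite[Theorem~38]{Huh14}. A point of $Y$ where all coordinates in $B$ vanish would give a vector $w \in \Trop(Y^\circ)$ with $w_e > \min w$ for all $e \in B$. This is impossible, since $\{e : w_e > \min w\}$ is a proper flat for every $w \in |\Delta_\M|$. Finally, the projection from $\Delta_\M$ to $\RR^B/\RR(1,\ldots,1)$ has tropical degree one, as shown in the proof of \cite[Lemma~4.3]{KP}. So $Y \rightarrow \P^B$ has degree $m$, by the push forward formula for tropical multiplicities \cite[Theorem~1.1]{ST}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
The morphism is finite, so its image meets $T$ in a variety $Y^\circ$ of dimension $r-1$. Let $C$ be a circuit of $\M$. The irreducible polynomial relating the forms $s_e$, for $e \in C$, is homogeneous. Since $C \smallsetminus e$ extends to a basis, Lemma~\ref{integral} shows that this polynomial contains a pure power of $x_e$, for each $e \in C$. Therefore, for $w \in \Trop(Y^\circ)$, the minimum of $w$ on each circuit is attained at least twice. This says that $w$ is in $|\Delta_\M|$ \cite{AK}. By Lemma~\ref{degree}, $Y^\circ$ realizes $m\Delta_\M$, where $m$ is the degree of its projection to $\P^B$. This divides the degree $q^{r-1}$ of the composition $\P^{r-1} \rightarrow \P^B$.
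\end{proof}

Lemma~\ref{degree} also shows that new examples can only come from inseparability, by Ingleton's tangent space argument.

\begin{corollary} \label{tame}
If $m\Delta_\M$ has a tropical realization over $k$, and $m$ is nonzero in $k$, then $\M$ is realizable over $k$.
\end{corollary}

\begin{proof}
The algebraic matroid of the coordinate functions on the affine cone over $Y$ is $\M$ \cite{Yu}. For each basis $B$, the projection of this cone to $\A^B$ has degree $m$, and hence is generically \'etale. So the differentials $dx_e$ at a general point realize $\M$.
\end{proof}

\section{Partial rank functions} \label{partial}

Any set of forms $L$ satisfies $\codim V(L) \leq \trdeg k(L)$, by the theorem on dimensions of fibers. Say that $L$ is \emph{equidimensional} if equality holds. Proposition~\ref{criterion} requires this of every independent set, and it will be false for many sets of the forms that we wish to use. Here we show how to hide those sets.

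A \emph{partial rank function} on a finite set $I$ is a function $f : \D \rightarrow \Z$, where $\D$ is a simplicial complex with vertex set $I$ such that $I \notin \D$. Given sets $L_i$, for $i \in I$, we write $L_A$ for the union of those with $i \in A$.

\begin{definition}
An \emph{algebraic realization} of $f$ consists of algebraically closed fields $k_0 \subset K_i \subset \Omega$, for $i \in I$, such that $K_A$ has transcendence degree $f(A)$ over $k_0$, for all $A \in \D$. A \emph{graded realization} of $f$ in $n$ variables consists of nonzero vector spaces $L_i$ of forms in $k[t_1, \ldots, t_n]$, all of one degree $q$ that is a power of $p$, such that $L_A$ is equidimensional of transcendence degree $f(A)$, for all $A \in \D$.
\end{definition}

\begin{proposition} \label{completion}
Given $f$ and $n$, one can compute a finite list of matroids with the following properties. If $f$ has a graded realization in $n$ variables, then some matroid on the list is in $\cP$. If some matroid on the list is algebraic, then $f$ has an algebraic realization.
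\end{proposition}

We begin with a geometric version of Helgason's construction of a matroid from a polymatroid \cite{Helgason}.

\begin{lemma} \label{general forms}
Let $L_\alpha$ be finitely many nonzero vector spaces of forms of degree $q$ in $r$ variables. Suppose every union $L_\cA$ is equidimensional, of transcendence degree $g(\cA)$. Choose a set $E_\alpha$ of $r$ general elements from each $L_\alpha$. Then $E_\cA$ has transcendence degree $g(\cA)$, and every algebraically independent set $J$ of the chosen forms has $\codim V(J) = \#J$.
\end{lemma}

\begin{proof}
An algebraically independent set $J$ satisfies $\#(J \cap E_\cA) \leq g(\cA)$ for all $\cA$. We claim that these inequalities imply $\codim V(J) = \#J$. Let $X_\cA$ be the set of points at which $L_\alpha$ vanishes exactly for $\alpha \in \cA$. It has dimension at most $r - g(\cA)$. Vanishing at a given point of $X_\cA$ is a nontrivial linear condition on each form in $J \smallsetminus E_\cA$. So, for a general choice,
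\[
\dim \big( V(J) \cap X_\cA \big) \leq r - g(\cA) - \#(J \smallsetminus E_\cA) \leq r - \#J,
\]
which proves the claim. In particular, any $g(\{\alpha\})$ elements of $E_\alpha$ are algebraically independent. So $L_\alpha$ is algebraic over $k(E_\alpha)$, and the lemma follows.
\end{proof}

To prove the proposition we use additive secret sharing, as in \cite{BL}, arranged so that each set outside $\D$ recovers all of the variables. The shares are removed afterward by the intersection argument of Ingleton and Main \cite{IM}, in the general form due to Dress and Lov\'asz \cite{DL}.

\begin{proof}[Proof of Proposition~\ref{completion}]
Let $\widetilde I = I \times \{1,2,3\}$, with projection $\pi$ to $I$. Say that $\N \subset \widetilde I$ is \emph{large} if $\pi(\N) \notin \D$. Let $W$ be the vector space of tuples consisting of a vector $t \in k^n$ and vectors $\rho_{\N,\alpha} \in k^n$, for $\N$ large and $\alpha \in \N$, such that
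\[
\sum_{\alpha \in \N} \rho_{\N,\alpha} = t
\]
for each large $\N$. Let $r = \dim W$, and let $\sigma_\alpha$ be $n$ times the number of large sets containing $\alpha$. Our list consists of all matroids on $\widetilde I \times \{1, \ldots, r\}$ such that
\begin{equation} \label{ranks}
\rk \big(\cA \times \{1, \ldots, r\} \big) = f(\pi(\cA)) + \sum_{\alpha \in \cA} \sigma_\alpha
\end{equation}
whenever $\cA \subset \widetilde I$ is not large.

Suppose the spaces $L_i$ are a graded realization of $f$, of degree $q$. Let $\widetilde L_\alpha$ be the space of forms on $W$ spanned by $L_{\pi(\alpha)}$ and the $q$th powers of the coordinates of the vectors $\rho_{\N,\alpha}$, for all large $\N$ containing $\alpha$. If $\cA$ is not large then it contains no large set, so the coordinates of $t$ and of the $\rho_{\N,\alpha}$ with $\alpha \in \cA$ are linearly independent on $W$. Hence $\widetilde L_\cA$ is equidimensional, with transcendence degree equal to the right hand side of (\ref{ranks}). If $\cA$ is large then $t$ is a sum of vectors $\rho_{\cA,\alpha}$. In this case, all elements of $\widetilde L_\cA$ are polynomials in the linear forms whose $q$th powers we adjoined, and $\widetilde L_\cA$ is again equidimensional. For $\cA = \widetilde I$ the transcendence degree is $r$. By Lemma~\ref{general forms} and Proposition~\ref{criterion}, general elements of the spaces $\widetilde L_\alpha$ give a matroid in $\cP$ that is on the list.

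Conversely, suppose a matroid on the list is represented by elements of an extension $\Omega$ of $k_0$. We may assume both fields are algebraically closed. Let $c_{ij}$ be the tuple of elements indexed by $(i,j) \in \widetilde I$, and set
\[
N_{ij} = \acl(c_{ij}), \qquad K_i = N_{i1} \cap N_{i2}.
\]
For $A \in \D$, let $N_{Aj} = \acl(c_{ij} : i \in A)$. Then $K_A$ lies in both $N_{A1}$ and $N_{A2}$, so submodularity and (\ref{ranks}) give $\trdeg K_A \leq f(A)$.

By (\ref{ranks}), the tuple $c_{i3}$ has the same transcendence degree $\sigma_{i3}$ over $N_{i1}$, over $N_{i2}$, and over $\acl(N_{i1}, N_{i2})$. Its locus over the last field is therefore the base change of its locus over either of the first two. So the reduced Gr\"obner basis of this locus has coefficients in $K_i$, and $c_{i3}$ has transcendence degree $\sigma_{i3}$ over $K_i$ as well. Since its transcendence degree over $k_0$ is $f(\{i\}) + \sigma_{i3}$, we get $\trdeg K_i = f(\{i\})$. Hence $N_{i1}$ has transcendence degree $\sigma_{i1}$ over $K_i$, and
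\[
\trdeg K_A \geq \trdeg N_{A1} - \sum_{i \in A} \sigma_{i1} = f(A),
\]
as required.
\end{proof}

\section{Additive systems} \label{additive}

An \emph{additive system} consists of a finite set of variables, a nonempty subset of them called \emph{sources}, finitely many \emph{equations} $a + b = c$, and finitely many \emph{dependences} $a \prec J$, where $J$ is a nonempty set of variables. By introducing auxiliary variables, we can express any homogeneous $\FF_p$-linear equation, and we can use sums of variables in dependences.

We will work with homogeneous elements of perfect polynomial rings $k[t_1^{1/p^\infty}, \ldots, t_n^{1/p^\infty}]$. These are functions on $k^n$. Raising finitely many of them to a suitable power of $p$ makes them polynomials, without changing zero loci or transcendence degrees.

\begin{definition}
A \emph{solution} of an additive system consists of algebraically closed fields $k_0 \subset L$ of characteristic $p$, and an element $\varphi_a \in L$ for each variable, such that the sources give a transcendence basis for $L$ over $k_0$, the equations hold modulo $k_0$, and $\varphi_a \in \acl(\varphi_J)$ for each dependence $a \prec J$.

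A \emph{graded solution} assigns to each variable an element $\varphi_a$, possibly zero, of the degree one part of the perfect polynomial ring over $k$ on the sources. Each source is assigned to itself, the equations hold exactly, and for each dependence $a \prec J$ we require that $\codim V(\varphi_J) = \#J$ and that $\varphi_a$ is algebraic over $k(\varphi_J)$.
\end{definition}

\begin{proposition} \label{additive to matroids}
Given an additive system, one can compute a finite list of matroids with the following properties. If the system has a graded solution, then some matroid on the list is in $\cP$. If some matroid on the list is algebraic, then the system has a solution.
\end{proposition}

The proof represents each variable as a translation of the additive group. We get hold of this group through a theorem of Evans and Hrushovski \cite[Theorem~3.3.1]{EH}; see also \cite[Section~2]{BY}. Consider the geometry whose points are the algebraically closed subfields of $\Omega$ of transcendence degree one over $k_0$. Their theorem says that any projective plane in this geometry is contained in a plane consisting of the points $\acl(\alpha x + \beta y + \gamma z)$. Here $x,y,z$ are independent generic points of a connected one-dimensional algebraic group $G$ over $k_0$, and $\alpha, \beta, \gamma \in \End(G)$ are not all zero. This larger plane is the projective plane over the skew field of fractions of $\End(G)$, with homogeneous coordinates $[\alpha : \beta : \gamma]$.

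\begin{lemma} \label{triple}
Suppose $\P^2(\FF_p)$ is embedded in this geometry. Then $k_0$ has characteristic $p$, and any three distinct collinear points of $\P^2(\FF_p)$ have the form $\acl(z_1), \acl(z_2), \acl(z_3)$, with $z_1 + z_2 + z_3 = 0$.
\end{lemma}

\begin{proof}
A projective plane over a skew field contains $\P^2(\FF_p)$ only in characteristic $p$. The endomorphism rings of $\G_m$ and of elliptic curves have characteristic zero, so $G = \G_a$ and $k_0$ has characteristic $p$. The three points are $\acl(u_i)$, for some $\End(G)$-linear combinations $u_i$ of $x,y,z$. Collinearity gives a relation $\alpha_1 u_1 + \alpha_2 u_2 + \alpha_3 u_3 = 0$ with nonzero $\alpha_i \in \End(G)$. Set $z_i = \alpha_i u_i$.
\end{proof}

\begin{lemma} \label{translation}
Let $k_0 \subset L \subset \Omega$ be algebraically closed fields, and let $z_1, z_2 \in \Omega$ be algebraically independent over $L$. Let $K_1$ and $K_2$ be algebraically closed subfields of transcendence degree one over $k_0$, with $\acl(L,K_i) = \acl(L,z_i)$ and $z_1 + z_2 \in \acl(K_1,K_2)$. Then there is some $\varphi \in L$ such that
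\[
K_1 = \acl(z_1 + \varphi) \quad \mbox{and} \quad K_2 = \acl(z_2 - \varphi).
\]
Either of these equalities determines $\varphi$ modulo $k_0$.
\end{lemma}

\begin{proof}
The field $N = \acl(K_1,K_2)$ is algebraically independent from $L$, and hence linearly disjoint from it, over $k_0$. Choose a finitely generated $k_0$-subalgebra $R \subset L$ such that $z_i$ is a root of a polynomial over $K_i \otimes R$, with leading coefficient $h_i \neq 0$. A general $k_0$-point of $R$ gives an $N$-algebra homomorphism $\theta : N \otimes R \rightarrow N$ with $\theta(h_1h_2) \neq 0$. Since $N$ is algebraically closed, $\theta$ extends to the integral extension of $(N \otimes R)[1/h_1h_2]$ generated by $z_1$ and $z_2$. Then $\theta(z_i)$ is in $K_i$, and $\theta$ fixes $z_1 + z_2$. So
\[
\varphi = \theta(z_1) - z_1 = z_2 - \theta(z_2)
\]
lies in $\acl(L,z_1) \cap \acl(L,z_2) = L$, and has the required property. Two choices that give the same field $K_i$ differ by an element of $K_i \cap L = k_0$.
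\end{proof}

\begin{proof}[Proof of Proposition~\ref{additive to matroids}]
Let $J_0$ be the set of sources, and let $n = \#J_0$. We form a set $I$ consisting of
\begin{itemize}
\item the points of $\P^2(\FF_p)$, including three chosen collinear points $Z_1,Z_2,Z_3$;
\item symbols $X^+_{a,i}$ and $X^-_{a,i}$, for each variable $a$ and $i = 1,2,3$;
\item a symbol $Q_J$, for $J = J_0$ and for each $J$ that occurs in a dependence;
\item a symbol $P_b$, for each variable $b$ in one of these sets $J$.
\end{itemize}
Set $Q = Q_{J_0}$, and write $X \prec A$ for the condition $f(A \cup \{X\}) = f(A)$. Consider the following conditions on a function $f$.
\begin{enumerate}
\item[(R1)] On subsets of $\P^2(\FF_p)$, $f$ is the usual rank function. Also $f(Q) = n$, $f(Q,Z_1,Z_2) = n+2$, and $f(X^\pm_{a,i}) = 1$.
\item[(R2)] $X^\pm_{a,i} \prec \{Q,Z_i\}$ and $Z_i \prec \{Q, X^\pm_{a,i}\}$.
\item[(R3)] $Z_l \prec \{X^+_{a,i}, X^-_{a,j}\}$, whenever $\{i,j,l\} = \{1,2,3\}$.
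\item[(R4)] $X^-_{c,3} \prec \{X^+_{a,1}, X^+_{b,2}\}$, for each equation $a+b=c$.
\item[(R5)] $P_b \prec \{Q\}$, $P_b \prec \{Z_1, X^+_{b,1}\}$, and $Q_J \prec \{P_b : b \in J\}$.
\item[(R6)] $X^+_{a,1} \prec \{Z_1, Q_J\}$, for each dependence $a \prec J$.
\end{enumerate}
Let $\D$ be the simplicial complex generated by the sets at which these conditions evaluate $f$. There are finitely many functions $f : \D \rightarrow \{0, \ldots, n+3\}$ that satisfy them. Our list is the union of the lists given by Proposition~\ref{completion} for these functions, in $n+3$ variables.

Suppose the system has a graded solution. Adjoin variables $z_0,z_1,z_2$ to the sources, and set $z_3 = -z_1-z_2$. Assign to the points of $\P^2(\FF_p)$ the lines spanned by the nonzero $\FF_p$-linear forms in these three variables, with $z_i$ corresponding to $Z_i$. Assign to $X^\pm_{a,i}$, $P_b$, and $Q_J$ the spans of $z_i \pm \varphi_a$, of $\varphi_b$, and of $\varphi_J$, respectively. Transcendence degree then satisfies (R1)--(R6).

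We check that each face of $\D$ is equidimensional. This is clear for subsets of $\P^2(\FF_p)$. For any other face, inspection of (R1)--(R6) shows that the span is generated by at most two elements $z_i + \psi_i$, with distinct indices $i$ and with $\psi_i$ a function of the sources, together with a set $L'$ of functions of the sources. Each element $z_i + \psi_i$ adds one to both the codimension and the transcendence degree. The set $L'$ is empty, or a single element, or a subset of some $\varphi_J$, or the union of some $\varphi_J$ with an element algebraic over it. It is equidimensional in each case, by Lemma~\ref{integral}. Raising everything to a suitable power of $p$ therefore gives a graded realization of one of our functions $f$, and so some matroid on the list is in $\cP$.

Conversely, suppose some matroid on the list is algebraic. Then one of our functions $f$ has an algebraic realization. Write $K(X)$ for the field assigned to $X \in I$, and set $L = K(Q)$. By (R1) and Lemma~\ref{triple}, the characteristic is $p$ and $K(Z_i) = \acl(z_i)$, where $z_1+z_2+z_3 = 0$ and any two of the $z_i$ are algebraically independent over $L$.

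Fix a variable $a$. By (R2) and (R3), Lemma~\ref{translation} applies to each of the six pairs $X^+_{a,i}, X^-_{a,j}$ with $i \neq j$. These pairs are the edges of a hexagon, so the uniqueness statement gives a single element $\varphi_a \in L$ such that
\[
K(X^\pm_{a,i}) = \acl(z_i \pm \varphi_a)
\]
for all $i$ and both signs. For an equation $a+b=c$, condition (R4) shows that $\varphi_a + \varphi_b - \varphi_c$ lies in $L \cap \acl(z_1 + \varphi_a, z_2 + \varphi_b) = k_0$. By (R5), $K(P_b)$ is contained in $L \cap \acl(z_1, \varphi_b) = \acl(\varphi_b)$, and hence $K(Q_J) \subset \acl(\varphi_J)$. Taking $J = J_0$ shows that the sources give a transcendence basis for $L$. Finally, for a dependence $a \prec J$, condition (R6) gives $\varphi_a \in L \cap \acl(z_1, \varphi_J) = \acl(\varphi_J)$. So the $\varphi_a$ are a solution.
\end{proof}

\section{Additive operators} \label{operators}

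Let $B$ be a perfect field of characteristic $p$. The ring of additive polynomials over $B$ is the twisted polynomial ring $B[F]$, in which $Fa = a^pF$. Its skew field of fractions $B(F)$ is contained in the skew field $B((F))$ of twisted Laurent series. We write
\[
Y = \sum_i c_i(Y) F^i
\]
for the expansion of such a series. The \emph{order} of $Y \neq 0$ is the least $i$ with $c_i(Y) \neq 0$, and it is additive on products.

\begin{lemma} \label{coefficients}
If $B \subset L$ are perfect fields, then $L(F) \cap B((F)) = B(F)$.
\end{lemma}

\begin{proof}
Suppose $Y \in B((F))$ and $gY = h$, with $g,h \in L[F]$ and $g \neq 0$. The vanishing of $c_i(gY)$, for $i < 0$ and for $i > \deg h$, is a system of linear equations over $B$ in the coefficients of $g$. It has a nonzero solution over $L$, and hence over $B$.
\end{proof}

\noindent We say that the elements of $B(F)$ are \emph{defined over} $B$.

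Now suppose $B \subset \Omega$ are algebraically closed. Every nonzero element of $B[F]$ acts bijectively on the additive group $\Omega/B$, so $\Omega/B$ is a left vector space over $B(F)$. This structure is compatible with enlarging $B$. Each $\acl(B,X)/B$ is a subspace, and elements that are algebraically independent over $B$ are linearly independent. The following lemma is standard in the theory of group configurations; compare \cite[Section~2]{EH}.

\begin{lemma} \label{pexider}
Let $\xi$ and $\eta$ be algebraically independent over $B$. Suppose that $a \in \acl(B,\xi)$, $b \in \acl(B,\eta)$, and $a+b \in \acl(B,\xi+\eta)$. Then there is a unique $Y \in B(F)$ such that $a \equiv Y\xi$ and $b \equiv Y\eta$ modulo $B$.
\end{lemma}

\begin{proof}
Let $C_1$ and $C_2$ be the curves in $\G_a^2$ over $B$ with generic points $(\xi,a)$ and $(\eta,b)$. These points are independent, so the closure of $C_1 + C_2$ is the locus of their sum, which is an irreducible curve. After translating $C_1$ and $C_2$ by $B$-points so that they contain the origin, all three curves coincide, and so they form a subgroup. This subgroup is cut out by an equation $g(x_2) = h(x_1)$ with $g,h \in B[F]$, and $g \neq 0$ because $\xi \notin B$. Then $Y = g^{-1}h$ has the required property, and it is unique because $\xi \notin B$.
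\end{proof}

An \emph{operator system} has finitely many \emph{element} variables, including a nonempty set of sources, and finitely many \emph{operator} variables. It imposes finitely many conditions of the following four kinds.
\begin{enumerate}
\item[(O1)] A homogeneous $\FF_p$-linear equation among elements.
\item[(O2)] A noncommutative polynomial equation over $\FF_p$ among operators.
\item[(O3)] $Y \prec J$, for an operator $Y$ and a set of elements $J$.
\item[(O4)] $b \equiv Ya \pmod J$, for elements $a$ and $b$, where $Y \prec J$ is also imposed.
\end{enumerate}

Let $P$ be the perfect polynomial ring over $k$ on the sources. A \emph{graded operator} is a finite sum $\sum_{i \geq 0} a_i F^{-i}$, where $a_i \in P$ is homogeneous of degree $1 - p^{-i}$. Graded operators form a ring. They act additively on the degree one part of $P$, and of any perfect polynomial ring in more variables.

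\begin{definition}
A \emph{solution} of an operator system consists of algebraically closed fields $k_0 \subset L$ of characteristic $p$, with values in $L$ for the elements and in $L(F)$ for the operators, such that the sources give a transcendence basis for $L$ over $k_0$. We require that (O1) holds modulo $k_0$, that (O2) holds exactly, that $Y$ is defined over $\acl(J)$ in (O3), and that (O4) holds modulo $\acl(J)$.

A \emph{graded solution} gives the elements values in the degree one part of $P$, with each source assigned to itself, and gives the operators values that are graded operators. We require that (O1), (O2), and the equations $b = Ya$ in (O4) hold exactly. In (O3), we require that $\codim V(J) = \#J$ and that the coefficients of $Y$ are algebraic over $k(J)$.
\end{definition}

\begin{proposition} \label{operators to additive}
Given an operator system, one can compute an additive system with the following properties. If the operator system has a graded solution, then so does the additive system. If the additive system has a solution, then so does the operator system.
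\end{proposition}

\begin{proof}
Let $J_0$ be the set of sources. After introducing auxiliary operators, we may assume that each equation (O2) has the form $Y = 1$, $Y + Y' = Y''$, or $YY' = Y''$. We may also assume that $Y \prec J_0$ is imposed for every operator $Y$.

The additive system has the element variables, two new sources $\xi$ and $\eta$, and two variables $Y_\xi$ and $Y_\eta$ for each operator $Y$. We keep the equations (O1), and impose $a \prec J_0$ for each element $a$. The other conditions are translated as follows.
\[
\begin{array}{lcl}
Y \prec J & : & Y_\xi \prec J \cup \{\xi\}, \quad Y_\eta \prec J \cup \{\eta\}, \\
 & & Y_\xi + Y_\eta \prec J \cup \{\xi + \eta\}; \\
Y = 1 & : & Y_\xi = \xi; \\
Y + Y' = Y'' & : & Y_\xi + Y'_\xi = Y''_\xi; \\
YY' = Y'' & : & Y_\eta + Y''_\xi \prec J_0 \cup \{\eta + Y'_\xi\}; \\
b \equiv Ya \pmod J & : & b + Y_\xi \prec J \cup \{a + \xi\}.
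\end{array}
\]

Given a graded solution of the operator system, set $Y_\xi = Y(\xi)$ and $Y_\eta = Y(\eta)$. Every dependence in the table then has the form $Y(\theta) \prec J \cup \{\theta\}$, where the coefficients of $Y$ are algebraic over $k(J)$. Here $\theta$ is the sum of $\xi$ or $\eta$ and a function of the other sources, so $V(J,\theta)$ has codimension $\#J + 1$. Thus we have a graded solution of the additive system.

Conversely, take a solution of the additive system, identify the variables with their values, and set $L = \acl(J_0)$. For each condition $Y \prec J$, Lemma~\ref{pexider} gives an operator $Y$, defined over $\acl(J)$, such that $Y_\xi \equiv Y\xi$ and $Y_\eta \equiv Y\eta$ modulo $\acl(J)$. Reducing modulo $L$ shows that this operator does not depend on $J$, and that the equations $Y = 1$ and $Y + Y' = Y''$ hold. For a product, set $\theta = \eta + Y'_\xi$. Then
\[
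Y_\eta + Y''_\xi \equiv Y\theta + (Y'' - YY')\xi \pmod L.
\]
The left hand side is in $\acl(L,\theta)$, and $\xi$ is not, so $Y'' = YY'$. Finally, in (O4), the class of $b - Ya \equiv (b + Y_\xi) - Y(a+\xi)$ modulo $\acl(J)$ is represented by an element of $L \cap \acl(J, a+\xi) = \acl(J)$, as required.
\end{proof}

\section{Frobenius and Hilbert's Tenth Problem} \label{frobenius}

Pheidas \cite{Pheidas}, for odd $p$, and Videla \cite{Videla}, for $p=2$, proved that no algorithm decides whether a finite system of polynomial equations with coefficients in $\FF_p[t]$ has a solution in $\FF_p(t)$. In this concluding section we encode such equations in operator systems, and deduce the results stated in the introduction.

\begin{proposition} \label{equations to operators}
Given a finite system $\Sigma$ of polynomial equations over $\FF_p[t]$, one can compute an operator system with the following properties. If $\Sigma$ has a solution in $\FF_p[t]$, then the operator system has a graded solution. If the operator system has a solution, then $\Sigma$ has a solution in $\FF_p(t)$.
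\end{proposition}

We first describe the system. Let $\mathcal V$ be an $\FF_p$-vector space with basis $v_1, \ldots, v_{p+2}$. Take an element variable $[f]$ for each $f \in \Sym^p \mathcal V$, and an operator variable $H_g$ for each $g \in \Sym^{p-1} \mathcal V$. For $x \in \mathcal V$ we abbreviate $[x^p]$ to $x$; note that $x \mapsto x^p$ is $\FF_p$-linear. The sources are $v_1, \ldots, v_{p+2}$. We impose the following conditions.
\begin{enumerate}
\item[(F1)] $[f] + [f'] = [f+f']$ and $H_g + H_{g'} = H_{g+g'}$.
\item[(F2)] $H_g \prec J$ and $[xg] \equiv H_g x \pmod J$, whenever $J \subset \mathcal V$ is nonempty and linearly independent, $g$ is a polynomial in $J$, and $x \in \mathcal V$.
\end{enumerate}
The remaining conditions are imposed once for each linearly independent quadruple $(w,x,y,s)$ in $\mathcal V$. Given such a quadruple, write
\[
U_h = H_{hw^{p-2}} \ \mbox{ for } h \in \mathcal V, \qquad \Phi = U_y, \qquad x' = [xyw^{p-2}].
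\]
Introduce new operators $U'$, $\Phi'$, $W_0, \ldots, W_p$, and an operator $Y_i$ for each unknown of $\Sigma$. We impose the following, using an auxiliary variable for each of the two sums in (F3).
\begin{enumerate}
\item[(F3)] $\Phi' \prec \{w,y\}$, \ $U'\Phi = \Phi' U_x$, \ and \ $U' + U_s \prec \{w,y,x'+s\}$.
\item[(F4)] $W_0 = \Phi$, \ $W_p = U_x$, \ and \ $W_{j+1}\Phi = W_jU_x$ for $0 \leq j < p$.
\item[(F5)] $Y_i\Phi = \Phi Y_i$, and the equations $\Sigma$ hold with $\Phi$ in place of $t$ and the $Y_i$ in place of the unknowns.
\end{enumerate}
In (F5), the factors of each monomial are taken in any fixed order.

\begin{lemma} \label{graded solution}
If $\Sigma$ has a solution in $\FF_p[t]$, then this system has a graded solution.
\end{lemma}

\begin{proof}
Set $[f] = f^{1/p}$ and $H_g = g^{1/p}F^{-1}$. Then (F1) and (F2) hold. Fix a quadruple. The formula $U_h = (hw^{p-2})^{1/p}F^{-1}$ defines a graded operator for every $h \in P$ of degree one, and is additive in $h$. We have $x' = \Phi(x)$. Set $y' = \Phi(y)$, $U' = U_{x'}$, and $\Phi' = U_{y'}$. Then
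\[
U'\Phi = \big(xy^2w^{2p-4}\big)^{1/p^2} w^{(p-2)/p} F^{-2} = \Phi' U_x.
\]
The coefficient of $\Phi'$ is algebraic over $k(w,y)$, and that of $U' + U_s = U_{x'+s}$ is algebraic over $k(w,x'+s)$. Since $x'$ vanishes where $y$ does, $V(w,y,x'+s) = V(w,y,s)$ has codimension three. This gives (F3). The graded operators
\[
W_j = \big(x^jy^{p-j}\big)^{1/p^2} w^{(p-2)/p} F^{-1}
\]
satisfy (F4). For (F5), substitute $\Phi$ for $t$ in a polynomial solution of $\Sigma$.
\end{proof}

For the next two lemmas, fix an arbitrary solution of the system, in an extension $k_0 \subset L$. By (F1), linearly independent vectors in $\mathcal V$ give algebraically independent elements of $L$. No condition in the system asserts that an operator is nonzero, so our first task is to exclude degenerate solutions. The idea is that, in a degenerate solution, $f \mapsto [f]$ would obey the Leibniz rule and hence kill $p$th powers.

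\begin{lemma} \label{nonconstant}
There are linearly independent vectors $w,x \in \mathcal V$ such that $H_{xw^{p-2}}$ is not defined over $\acl(w)$.
\end{lemma}

\begin{proof}
We will use the fact that, for $j \leq p$, the tensors $x_1 \otimes \cdots \otimes x_j$ with linearly independent factors span $\mathcal V^{\otimes j}$. This follows by induction, since each vector in a proper subspace is a difference of two vectors outside it.

Suppose the lemma is false. We claim that every $H_g$ is defined over $k_0$. If $p=2$, then $H_x$ is defined over both $\acl(x)$ and $\acl(w)$, for independent $x$ and $w$, and the claim follows. If $p$ is odd, let $x_2, \ldots, x_p$ be linearly independent. Since $(p-2)!$ is invertible, $x_3 \cdots x_p$ is an $\FF_p$-linear combination of powers $w^{p-2}$ of nonzero vectors in the span of $x_3, \ldots, x_p$. So $H_{x_2 \cdots x_p}$ is defined over $\acl(x_3, \ldots, x_p)$. The same holds with any other $x_i$ omitted in place of $x_2$, and the intersection of these fields is $k_0$. The claim now follows from Lemma~\ref{coefficients} and linearity.

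Therefore the operators $H_g$ act on $L/k_0$, and we have a multilinear map $\delta : \mathcal V^p \rightarrow L/k_0$ given by
\[
\delta(x_1, \ldots, x_p) = [x_1 \cdots x_p] - \sum_{i=1}^p H_{x_1 \cdots \widehat{x_i} \cdots x_p} \, x_i.
\]
Suppose the $x_i$ are linearly independent, and let $B_i = \acl(x_j : j \neq i)$. Modulo $B_i$, the first term cancels the $i$th summand, by (F2), and the other summands vanish. Since the intersection of the $B_i$ is $k_0$, we get $\delta(x_1, \ldots, x_p) = 0$. So $\delta$ is identically zero. But
\[
\delta(v_1, \ldots, v_1) = v_1 - p \, H_{v_1^{p-1}} v_1 = v_1,
\]
which is not zero in $L/k_0$. This is a contradiction.
\end{proof}

Fix $w$ and $x$ as in Lemma~\ref{nonconstant}, and extend them to a linearly independent quadruple $(w,x,y,s)$.

\begin{lemma} \label{conjugate}
For this quadruple, $\Phi$ is conjugate to $F^{-1}$ in $L(F)$.
\end{lemma}

\begin{proof}
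Let $B = \acl(w,y)$. Then $\Phi$ and $\Phi'$ are defined over $B$, and $U_x$ is not, because $\acl(w,x) \cap B = \acl(w)$. Furthermore $\Phi \neq 0$, since otherwise $U_x = U_{x+y}$ would be defined over $\acl(w,x) \cap \acl(w,x+y) = \acl(w)$.

First we show that $\Phi$ is conjugate to a monomial. For each $i$, the coefficients $c_i(U_x)$ and $c_i(U_s)$, and their sum $c_i(U_{x+s})$, lie in $\acl(B,x)$, $\acl(B,s)$, and $\acl(B,x+s)$, respectively. By Lemma~\ref{pexider}, there is some $C_i \in B(F)$ such that
\[
c_i(U_x) \equiv C_i x \quad \mbox{and} \quad c_i(U_s) \equiv C_i s \pmod B.
\]
By (F2), $x' \equiv \Phi x$ modulo $B$. By (F3), $U' = \Phi' U_x \Phi^{-1}$, which is defined over $\acl(B,x)$. Therefore the class
\[
c_i(U') - C_i x' \equiv c_i(U' + U_s) - C_i(x'+s) \pmod B
\]
is represented in both $\acl(B,x)$ and $\acl(B,x'+s)$. These fields intersect in $B$, so
\begin{equation} \label{shift}
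c_i(U') \equiv C_i \Phi x \pmod B.
\end{equation}

Let $j$ be the least index with $C_j \neq 0$. It exists because $U_x$ is not defined over $B$. Then $U_x$ and $U'$ both have their first coefficient outside $B$ in degree $j$. In particular, $\Phi' \neq 0$. Let $n$ and $n'$ be the orders of $\Phi$ and $\Phi'$. Since these two operators have coefficients in $B$, the first coefficient of $\Phi' U_x \Phi^{-1}$ outside $B$ occurs in degree $j + n' - n$. Modulo $B$, it is equal to $b \, c_j(U_x)^{p^{n'}}$, for some nonzero $b \in B$. Hence $n' = n$, and (\ref{shift}) gives $C_j \Phi x \equiv bF^nC_j x$. It follows that
\[
C_j \Phi C_j^{-1} = bF^n.
\]

It remains to determine $n$. Let $G = U_x\Phi^{-1}$, which is not defined over $B$. By (F4), we have $W_i = \Phi G^i$ for all $i$, and so $G\Phi = U_x = \Phi G^p$. That is,
\begin{equation} \label{power}
\Phi^{-1} G \Phi = G^p.
\end{equation}
Conjugation by a nonzero element of $B(F)$ preserves (\ref{power}) and the condition that $G$ is not defined over $B$. So we may assume $\Phi = bF^n$. If $n \neq 0$ then, after conjugating by a scalar in $B$, we may also assume $b = 1$. By (\ref{power}), $G$ has order zero, and its constant term $c$ satisfies $c^{p^{-n}} = c^p$.

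Suppose $n \neq -1$, and let $e = |n+1|$. Then $c^{p^e} = c$, so $R = G^{p^e} - G$ is zero or has positive order. Since $\Phi^{-1}R\Phi = R^p$, and conjugation preserves order, $R$ must be zero. If $n = 0$, this says that $G^p = G$, so $G \in \FF_p$. If $n \neq 0$, then (\ref{power}) shows that $G$ commutes with $\Phi^e = F^{ne}$, so its coefficients lie in a finite field. In either case $G$ is defined over $B$, which is a contradiction. Therefore $n = -1$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{equations to operators}]
The first property is Lemma~\ref{graded solution}. For the second, take a solution and choose a quadruple as in Lemma~\ref{conjugate}. After conjugating $\Phi$ and the $Y_i$, we may assume $\Phi = F^{-1}$. The $Y_i$ commute with $F$, so their coefficients lie in $\FF_p$. By Lemma~\ref{coefficients}, they are in the commutative field $\FF_p(F)$. Identifying this field with $\FF_p(t)$, by $t \mapsto F^{-1}$, turns (F5) into a solution of $\Sigma$.
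\end{proof}

To close the gap between $\FF_p[t]$ and $\FF_p(t)$, we use a variant of the familiar Diophantine definition of the nonzero elements in a ring of integers.

\begin{lemma} \label{denominators}
Given a finite system $\Sigma_0$ of polynomial equations over $\FF_p[t]$, one can compute another such system $\Sigma$ with the following properties. If $\Sigma_0$ has a solution in $\FF_p(t)$, then $\Sigma$ has a solution in $\FF_p[t]$. If $\Sigma$ has a solution in $\FF_p(t)$, then so does $\Sigma_0$.
\end{lemma}

\begin{proof}
Let $\nu$ be the binary quadratic form given by the norm from $\FF_{p^2}$ to $\FF_p$. Homogenize $\Sigma_0$ using a new unknown $z$, and adjoin the equation
\[
zu = \big(\nu(a_1,a_2) - t\big)\big(\nu(a_3,a_4) - (t-1)\big),
\]
with new unknowns $u, a_1, \ldots, a_4$. The nonzero values of $\nu$ on $\FF_p(t)$ have even order at $t=0$ and at $t=1$. So $z$ is nonzero in any solution, and dehomogenizing gives a solution of $\Sigma_0$.

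Conversely, given a solution of $\Sigma_0$, let $z$ be a common denominator. Write $z = z_1z_2$, where $z_1$ is prime to $t$ and $z_2$ is a power of $t$. Every unit in a finite commutative $\FF_p$-algebra is a value of $\nu$. Indeed, this holds in finite fields, and solutions lift through nilpotent ideals because the corresponding affine conic is smooth. So we can choose polynomials $a_i$ such that $z_1$ divides the first factor on the right hand side and $z_2$ divides the second.
\end{proof}

We now prove the results stated in the introduction.

\begin{proof}[Proof of Theorems~\ref{inseparable} and~\ref{undecidable}]
Given a system $\Sigma_0$ over $\FF_p[t]$, apply Lemma~\ref{denominators} and Propositions~\ref{equations to operators}, \ref{operators to additive}, and~\ref{additive to matroids}, in that order, to compute a finite list of matroids. If $\Sigma_0$ has a solution in $\FF_p(t)$, then some matroid on the list is in $\cP$, and hence in $\mathcal C$. If some matroid on the list is in $\mathcal C$, then it is algebraic, and hence $\Sigma_0$ has a solution in $\FF_p(t)$. An algorithm for membership in $\mathcal C$ would therefore contradict the theorem of Pheidas and Videla. By \cite{Yu}, this applies to the class of matroids whose fans are set-theoretically realizable over $k$.
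\end{proof}

\begin{proof}[Proof of Corollary~\ref{no bound}]
Suppose $\mu$ is such a function. Let $\mathcal C$ be the class of matroids $\M$ for which there is a closed subset $Z \subset \A^E$, cut out by forms of degree $\mu(\#E)$, with the following two properties. The projection of $Z$ to $\A^A$ has dimension $\rk A$, for every $A \subset E$, and $Z$ meets $\{x_e = 0 : e \in B\}$ only at the origin, for every basis $B$. Membership in $\mathcal C$ is decidable, by quantifier elimination for algebraically closed fields. Each member is algebraic, being the matroid of any component of $Z$ of maximal dimension. A projective variety of degree at most $\mu(\#E)$ is cut out set-theoretically by forms of degree $\mu(\#E)$. So, by Lemma~\ref{degree} and \cite{Yu}, $\mathcal C$ contains $\cP$. This contradicts Theorem~\ref{inseparable}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
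The coefficient of $[(\P^1)^B]$ in the class of an irreducible subvariety of dimension $\#B$ is the degree of its projection to $(\P^1)^B$. So, if a subvariety as in the corollary exists, then $\M$ is the algebraic matroid of its coordinate functions. If $Y^\circ$ is a tropical realization of $m\Delta_\M$, then the closure of the affine cone over $Y$ has class $m \sum_B [(\P^1)^B]$, by Lemma~\ref{degree} and \cite{Yu}. The corollary follows from Theorem~\ref{inseparable}.
\end{proof}

\end{document}
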